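\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Lacunary Word Metrics on the Integers\\ and the Hamming Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R.~E.~Schwartz asked whether the word metrics on $\Z$ defined by the powers of $2$ and by the powers of $3$ are quasi-isometric. We prove that they are: both spaces admit a bi-Lipschitz bijection onto the infinite Hamming cube. More generally, we classify up to quasi-isometry the word metrics on $\Z$ defined by infinite sequences in which each term divides the next. We also show that generators of the form $\lambda\theta^k+O(1)$ give the Hamming cube if and only if $\theta$ is a Pisot number.
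\end{abstract}

\section{Introduction and Background}

Throughout, $\N=\{0,1,2,\dots\}$. If a set $S$, possibly infinite, generates an abelian group $A$, then $|x|_S$ denotes the least number of elements of $\pm S$ with sum $x$. The word metric $d_S(x,y)=|x-y|_S$ is the path metric of the Cayley graph. When $A=\Z$ and $S=\{1,g,g^2,\dots\}$ for an integer $g\ge2$, we write $d_g$ for $d_S$.

\begin{defn}
A map $f:X\to Y$ of metric spaces is a quasi-isometry if for some $L\ge1$ its image is $L$-dense and
$$L^{-1}d(x,y)-L\le d(f(x),f(y))\le Ld(x,y)+L\qquad(x,y\in X).$$
The spaces are bi-Lipschitz equivalent if there is a bijection between them which is Lipschitz together with its inverse.
\end{defn}

All finite generating sets of a group give bi-Lipschitz equivalent metrics. For infinite generating sets this is false, and the following question of Richard E.~Schwartz, recorded by Nathanson (see \cite{nath,nath2}), concerns the first natural examples.

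\begin{question}[Schwartz]\label{schwartz}
Are $(\Z,d_2)$ and $(\Z,d_3)$ quasi-isometric?
\end{question}

Nathanson described shortest representations for $d_g$ in \cite{nath2}. He proved in \cite{nath} that the \emph{identity map} $(\Z,d_g)\to(\Z,d_h)$ is bi-Lipschitz if and only if $g$ and $h$ have a common power. By a theorem of Farb and Mosher \cite{fm}, the same arithmetic condition decides whether the groups $BS(1,g)$ and $BS(1,h)$ are quasi-isometric. One might therefore expect a negative answer. To our knowledge, Question \ref{schwartz} has remained open.

Our setting of divisibility chains comes from Davis and Olshanskii \cite[Sections 5 and 6]{do}. In order to prescribe the distortion and the relative growth of a cyclic subgroup, they choose a lacunary sequence $n_i$, give its terms weights, and measure an integer by its cheapest expression $\sum\pm n_i$. They analyze such length functions with three tools: carrying, when $n_i$ divides $n_{i+1}$; the independence of the summands in a sparse sum $\sum\varepsilon_in_i$ with $\varepsilon_i\in\{0,1\}$; and counting the short expressions. Our metrics are of this kind, with all weights equal to $1$. The sparse sums then form copies of the following space.

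\begin{defn}
The Hamming cube $\cQ$ is the set of finitely supported sequences of zeros and ones. The distance between two sequences is the number of places where they differ.
\end{defn}

We will show that the sparse sums can be split off as a direct factor, and that this factor is large enough to absorb the carries. The obvious identifications by digits do not work.

\begin{ex}
We have $d_2(0,2^n-1)\le2$, while the binary expansions of these two integers differ in $n$ places. Thus binary expansion is not a Lipschitz map to $\cQ$, even on the nonnegative integers.
\end{ex}

\section{Summary of Main Results}

The answer to Question \ref{schwartz} is positive, in a strong form.

\begin{theorem}\label{main}
For every integer $g\ge2$, the space $(\Z,d_g)$ is bi-Lipschitz equivalent to $\cQ$. In particular, there is a bi-Lipschitz bijection $(\Z,d_2)\to(\Z,d_3)$.
\end{theorem}

In Section \ref{chains} we obtain this as a case of a complete classification. For a sequence $\mathbf q=(q_0,q_1,\dots)$ of integers $q_i\ge2$, put $n_0=1$ and $n_{i+1}=q_in_i$. Let $X(\mathbf q)$ be $\Z$ with the word metric given by $\{n_i:i\in\N\}$. Let $C_q$ be $\Z/q\Z$ with the generator $1$.

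\begin{theorem}\label{class}
\begin{enumerate}
\item The space $X(\mathbf q)$ is bi-Lipschitz equivalent to $\bigoplus_iC_{q_i}$ with its standard word metric.
\item The following conditions on two sequences $\mathbf q,\mathbf q'$ are equivalent.
\begin{enumerate}
\item $X(\mathbf q)$ and $X(\mathbf q')$ are quasi-isometric.
\item $X(\mathbf q)$ and $X(\mathbf q')$ are bi-Lipschitz equivalent.
\item There are a constant $C$ and a bijection $\phi:I\to I'$ between (possibly empty) subsets of $\N$ such that $C^{-1}\le q'_{\phi(i)}/q_i\le C$ for $i\in I$, while $q_i\le C$ for $i\notin I$ and $q'_j\le C$ for $j\notin I'$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{cor}\label{examples}
The space $X(\mathbf q)$ is quasi-isometric to $\cQ$ if and only if $\mathbf q$ is bounded. The spaces $X(\mathbf q)$ fall into continuum many quasi-isometry classes. The generating sets $\{2^{k^2}\}$ and $\{3^{k^2}\}$ give metrics on $\Z$ which are not quasi-isometric.
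\end{cor}

In Section \ref{pisotsec} we drop divisibility. Recall that a \emph{Pisot number} is a real algebraic integer $\theta>1$ whose other conjugates all have modulus less than $1$. Examples are the integers $g\ge2$ and the golden ratio.

\begin{theorem}\label{pisot}
Let $\theta>1$ and $\lambda>0$ be real numbers, and let $S=\{s_k:k\in\N\}$ be a generating set of $\Z$ such that $s_k-\lambda\theta^k$ is bounded.
\begin{enumerate}
\item If $\theta$ is a Pisot number, then $(\Z,d_S)$ is bi-Lipschitz equivalent to $\cQ$.
\item If $(\Z,d_S)$ is quasi-isometric to $\cQ$, then $\theta$ is a Pisot number.
\end{enumerate}
\end{theorem}

For instance, the Fibonacci numbers give the same geometry as the powers of $2$, and the numbers $\lfloor(3/2)^k\rfloor$ do not.

\section{Sums of Metric Spaces and Direct Factors}\label{sums}

All our metric spaces are countable, have integer distances, and have a base point, which is $0$ in the case of a group. Graphs are connected and carry the path metric, so the Lipschitz condition for a map defined on a graph may be checked on edges. We write $X\cong Y$ if there is a bi-Lipschitz bijection preserving the base points.

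Distances in a product are sums of the distances in the factors. The sum $\bigoplus_iX_i$ consists of the sequences that agree with the base points in almost all places, and has the same kind of metric. If $X_i\cong Y_i$ with a constant independent of $i$, then $\bigoplus X_i\cong\bigoplus Y_i$. We write $X^{(\N)}$ for the sum of countably many copies of $X$. Let $K$ be the complete graph on $\N$ with base point $0$, and put
$$\cQ=C_2^{(\N)},\qquad \cK=K^{(\N)},\qquad \cF=\Z^{(\N)},$$
where $\Z$ has its usual metric. We will see that these three spaces are equivalent.

The first lemma is an easy analogue of Whyte's theorem \cite{whyte} on non-amenable spaces.

\begin{lemma}\label{bij}
Let $X$ and $Y$ be graphs in which every vertex has infinite degree. If there is a quasi-isometry $f:X\to Y$ preserving the base points, then $X\cong Y$, with a constant depending only on the constant $L$ of $f$.
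\end{lemma}

\begin{proof}
Call $x\in X$ and $y\in Y$ partners if $d(f(x),y)\le3L$. Every $x$ has infinitely many partners. So does every $y$: if $d(f(x),y)\le L$, then all neighbors of $x$ are partners of $y$. Match the base points. Then go back and forth through enumerations of $X$ and $Y$, matching each unmatched vertex with an unmatched partner. The resulting bijection is within $3L$ of $f$, so it is a quasi-isometry. It is bi-Lipschitz because distinct points are at distance at least $1$.
\end{proof}

For Cayley graphs the condition on base points can be achieved by a translation. The next definition makes precise the independence of the summands in a sparse sum.

\begin{defn}
Let $A$ be an abelian group with a word metric. A system of switches on $A$ consists of elements $h_k\in A$ of bounded length and maps $b_k:A\to\{0,1,*\}$, for $k\in\N$, with the following properties.
\begin{itemize}
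\item[(S1)] $b_k(0)=0$ for all $k$, and for each $x$ we have $b_k(x)=0$ for almost all $k$.
\item[(S2)] $b_k(x)=0$ if and only if $b_k(x+h_k)=1$. In this case $b_l(x)=b_l(x+h_k)$ for all $l\ne k$.
\item[(S3)] There is $C\ge1$ such that, for adjacent $x$ and $y$, we have $b_k(x)\ne b_k(y)$ for at most $C$ indices $k$.
\end{itemize}
\end{defn}

\begin{lemma}\label{switch}
If $A$ has a system of switches, then $A\cong A\times\cK$.
\end{lemma}

\begin{proof}
For $w\in\cQ$, let $w^-$ be obtained by changing the last $1$ of $w$ to $0$, and put $0^-=0$. Every fiber of the map $w\mapsto w^-$ is countably infinite. Numbering the fibers, we get a bijection
$$\cQ\to\cQ\times K,\qquad w\mapsto(w^-,n(w)),\qquad n(0)=0.$$

Split $\N$ into infinite sets $N_0,N_1,\dots$. Call $(b_k(x))_{k\in N_i}$ the $i$th \emph{track} of $x$. Deleting the stars from this track leaves a sequence $w_i\in\cQ$, and $w_i=0$ for almost all $i$, by (S1). If $w_i\ne0$, let $k_i$ be the largest $k\in N_i$ with $b_k(x)=1$. Define
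$$\Phi(x)=\Bigl(x-\sum_{w_i\ne0}h_{k_i},\ (n(w_i))_{i\in\N}\Bigr)\in A\times\cK .$$
By (S2), the tracks of the first component have their stars in the same places as those of $x$, and spell $w_i^-$ in the other places.

Conversely, take $(y,(m_i))\in A\times\cK$. The $i$th track of $y$ and the number $m_i$ determine a unique $w_i$. It agrees with that track, or is obtained from it by changing one $0$ to $1$, and the latter happens for only finitely many $i$. Adding the corresponding elements $h_k$ to $y$ gives the unique preimage. So $\Phi$ is a bijection, and it preserves the base points.

Suppose that all $h_k$ have length at most $H$. Adjacent points of $A$ differ in at most $C$ tracks. Every other track contributes the same $h_{k_i}$ and the same $n(w_i)$ to both images. Hence $\Phi$ is $(1+C(2H+1))$-Lipschitz. For adjacent points of $A\times\cK$, the pairs ($i$th track of $y$, $m_i$) differ for at most $C$ values of $i$. Hence $\Phi^{-1}$ is $(1+2CH)$-Lipschitz.
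\end{proof}

\begin{cor}\label{absorb}
If $Y=\cF$, or $Y=\bigoplus_iC_{q_i}$ with all $q_i\ge2$, then $Y\cong Y\times\cK$. Moreover $\cQ\cong\cK$.
\end{cor}

\begin{proof}
Let $h_k$ be the $k$th standard generator. Let $b_k$ be the $k$th coordinate if it is $0$ or $1$, and $*$ otherwise. This is a system of switches. In particular $\cQ\cong\cQ\times\cK=(C_2\times K)^{(\N)}\cong\cK$, since $C_2\times K\cong K$.
\end{proof}

The next lemma is Pe{\l}czy\'nski's decomposition method \cite{pel}, together with the usual splitting of an extension by a section.

\begin{lemma}\label{factor}
\begin{enumerate}
\item If $\cQ\cong X\times Y$, then $\cQ\cong X\times\cQ$ and $\cQ\cong X^{(\N)}\times\cQ$.
\item Let $\pi:G\to A$ be a Lipschitz homomorphism of abelian groups with word metrics. Suppose that $\sigma:A\to G$ is a Lipschitz map with $\pi\sigma=\mathrm{id}$ and $\sigma(0)=0$. Then $G\cong A\times\ker\pi$, where $\ker\pi$ has the metric induced from $G$.
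\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cQ\cong\cQ^{(\N)}\cong X^{(\N)}\times Y^{(\N)}$. The space $X^{(\N)}$ is isometric both to $X\times X^{(\N)}$ and to $X^{(\N)}\times X^{(\N)}$. This gives (1). For (2), use the map $(a,u)\mapsto\sigma(a)+u$, whose inverse is $g\mapsto(\pi g,\,g-\sigma\pi g)$.
\end{proof}

To split a line off $\cQ$, we use the decomposition of the cube into chains by matching brackets \cite{gk}. Its stability under the change of one symbol was exploited by Benjamini, Cohen and Shinkar \cite{bcs} for finite cubes.

\begin{lemma}\label{free}
$\cF\cong\cQ$.
\end{lemma}

\begin{proof}
Identify $\cQ$ with the set of sequences $x:\Z\to\{\pm1\}$ that differ in finitely many places from the base point $o$, where $o_j=1$ exactly for $j\ge0$. Read $+1$ as an opening bracket and $-1$ as a closing bracket. The unmatched opening brackets occupy the set
$$R(x)=\{j: x_j+\dots+x_l>0\text{ for all }l\ge j\},$$
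which is infinite and bounded below. There are infinitely many unmatched closing brackets, and they all lie to the left of $R(x)$. Let $\tau x$ be obtained by reversing the first unmatched opening bracket. This does not change the matched pairs. So $\tau$ is a bijection, whose inverse reverses the last unmatched closing bracket. For $n\ge0$, the map $\tau^n$ changes the signs at the $n$ least elements of $R(x)$.

Let $y$ be obtained from $x$ by changing $x_p=-1$ to $+1$. Then $R(x)\subseteq R(y)$. Choose $H:\Z\to\Z$ with $H(j+1)-H(j)=y_j$, and put $M=\min_{l>p}H(l)$. If $j\in R(y)\setminus R(x)$, then $j\le p$ and $H(j)\in\{M-2,M-1\}$. As $H$ is strictly increasing on $R(y)$, there are at most two such $j$. The sets of the $n$ least elements of $R(x)$ and $R(y)$ therefore have symmetric difference of size at most $4$. Thus $\tau^n$ is $5$-Lipschitz for $n\ge0$, and by symmetry also for $n<0$.

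The function $c(x)=\frac12\sum_j(o_j-x_j)$ is $1$-Lipschitz, and $c(\tau x)=c(x)+1$. Put $Y=c^{-1}(0)$. Since $d(x,\tau x)=1$, the map $\Z\times Y\to\cQ$, $(n,y)\mapsto\tau^ny$, is Lipschitz, and so is its inverse $x\mapsto(c(x),\tau^{-c(x)}x)$. By Lemma \ref{factor}(1) and Corollary \ref{absorb},
$$\cQ\cong\cF\times\cQ\cong\cF\times\cK\cong\cF .\qedhere$$
\end{proof}

\section{Word Metrics Given by Divisibility Chains}\label{chains}

\subsection{Removing the Carries}

Fix $\mathbf q$, and write $X=X(\mathbf q)$ and $Y=\bigoplus_iC_{q_i}$.

\begin{lemma}\label{chainswitch}
$X\cong X\times\cK$.
\end{lemma}

\begin{proof}
Put $p_i=q_{2i}q_{2i+1}\ge4$. Every integer has a unique finite expansion
$$x=\sum_ia_in_{2i},\qquad -1\le a_i\le p_i-2 .$$
Indeed, the digits are found by successive division with remainder, and each division decreases the absolute value of a nonzero integer.

Let $h_i=n_{2i}$. Let $b_i(x)=a_i$ if $a_i\in\{0,1\}$, and $b_i(x)=*$ otherwise. Conditions (S1) and (S2) are clear. Adding $n_{2i}$ or $n_{2i+1}$ changes $a_i$ and produces a carry of at most $1$. The carry turns a run of digits $p_l-2$ into digits $-1$, and then increases one more digit. Both $p_l-2$ and $-1$ are recorded as stars. So (S3) holds with $C=2$, and Lemma \ref{switch} applies.
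\end{proof}

Next we use redundant digits to stop the propagation of carries, as is done in computer arithmetic \cite{aviz}.

\begin{lemma}\label{carry}
$X\times\cF\cong Y\times\cF$.
\end{lemma}

\begin{proof}
Let $G_i$ be $\Z$ with the generators $1$ and $q_i$, and let $G=\bigoplus_iG_i$. The map $g\mapsto(g\bmod q_i,\lfloor g/q_i\rfloor)$ is a $2$-bi-Lipschitz bijection $G_i\to C_{q_i}\times\Z$. Hence $G\cong Y\times\cF$. We will apply Lemma \ref{factor}(2) to the $1$-Lipschitz homomorphism
$$\pi:G\to X,\qquad\pi(g)=\sum_ig_in_i .$$

For $x\in\Z$ put
$$y_0=x,\qquad y_i=\Bigl\lfloor\frac{x+n_{i-1}}{n_i}\Bigr\rfloor\ \ (i\ge1),\qquad \sigma(x)_i=y_i-q_iy_{i+1}.$$
We have $y_i=0$ for large $i$. So $\sigma(x)\in G$ and $\pi\sigma(x)=x$. Also $\sigma(0)=0$.

Replace $x$ by $x+n_j$. For $i\le j$ the number $y_i$ increases by $n_j/n_i$. The combined effect of these changes is to add $1$ to $\sigma(x)_j$. For $i>j$, the number $y_i$ increases by $1$ if the interval $(x,x+n_j]$ contains an integer $w\equiv-n_{i-1}\pmod{n_i}$, and is unchanged otherwise. Such a $w$ must be the unique multiple of $n_j$ in the interval. It determines $i$, since $n_{i-1}\mid w$ and $n_i\nmid w$. So at most one $y_i$ with $i>j$ changes. This adds $1$ to $\sigma(x)_i$ and $-q_{i-1}$ to $\sigma(x)_{i-1}$. Therefore $\sigma$ is $3$-Lipschitz.

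It remains to show that $\ker\pi\cong\cF$. For $g\in\ker\pi$ put $t_i=\sum_{l\ge i}g_ln_l/n_i$. Then $t_0=0$ and $g_i=t_i-q_it_{i+1}$, and $g\mapsto(t_i)_{i\ge1}$ is an isomorphism onto $\cF$. The length of $g_i$ in $G_i$ is at most $|t_i|+|t_{i+1}|$, and at least $|g_i|/q_i\ge|t_{i+1}|-|t_i|/2$. Summing over $i$, we see that the length of $g$ lies between $\frac12\sum|t_i|$ and $2\sum|t_i|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class} Part (1) and of Theorem \ref{main}]
Since $\cK\cong\cQ\cong\cF$, Lemmas \ref{chainswitch} and \ref{carry} and Corollary \ref{absorb} give
$$X\cong X\times\cF\cong Y\times\cF\cong Y .$$
If all $q_i$ equal $g$, then $Y\cong Y\times\cK=(C_g\times K)^{(\N)}\cong\cK\cong\cQ$.
\end{proof}

\subsection{Distinguishing the Spaces}

The invariant that separates the spaces counts the long cycles that cannot be built from shorter ones. It is a homological version, with multiplicities, of Bowditch's invariant \cite{bow}.

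\begin{lemma}\label{count}
Suppose that there is an $L$-bi-Lipschitz bijection $f$ from $Y=\bigoplus C_{q_i}$ to $Y'=\bigoplus C_{q'_j}$. Then for $4L^2\le a<b$,
$$\#\{i:a<q_i\le b\}\le\#\{j:a/L<q'_j\le Lb\},$$
where either side may be infinite.
\end{lemma}

\begin{proof}
For $r\ge4$, let $H_r(Y)$ be the space of rational $1$-cycles of the graph $Y$, modulo the span of the closed paths of length at most $r$. Modulo squares, every closed path is a sum of multiples of the coordinate cycles. A closed path of length at most $r$ has winding number zero in each coordinate with $q_i>r$. Hence the coordinate cycles with $q_i>r$ form a basis of $H_r(Y)$.

Extend $f$ and $f^{-1}$ to $1$-chains by sending edges to geodesics. We obtain maps
$$H_r(Y)\to H_{Lr}(Y')\to H_{L^2r}(Y),$$
compatible with increasing $r$. The composition is the natural quotient map, because an edge and its image under the composition form a closed path of length at most $L^2+1$. Take $r=a/L^2$, and restrict the composition to the kernel of $H_r(Y)\to H_b(Y)$. The rank of this restriction is the left side of the inequality. The restriction factors through the kernel of $H_{Lr}(Y')\to H_{Lb}(Y')$, whose dimension is the right side.
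\end{proof}

\begin{proof}[Proof of Theorem \ref{class} Part (2)]
Conditions (a) and (b) are equivalent by Lemma \ref{bij}. By Part (1) we may replace the two spaces by $Y$ and $Y'$.

Assume (c). Corollary \ref{absorb} gives $Y\cong\cK\times\bigoplus_i(C_{q_i}\times K)$, and similarly for $Y'$. By Lemma \ref{bij}, $C_{q_i}\times K\cong C_{q'_{\phi(i)}}\times K$ for $i\in I$, and every unmatched factor on either side is equivalent to $K$. All constants depend only on $C$. The unmatched factors are absorbed by $\cK$, and so $Y\cong Y'$.

Assume (b), with a constant $L$ for $Y$ and $Y'$. Let $I_0=\{i:q_i\ge8L^2\}$. Call $j$ a partner of $i\in I_0$ if $q'_j\in(q_i/(2L),Lq_i]$. Given finitely many $i\in I_0$, each component of the union of their intervals has the form $(a/L,Lb]$, where $2a$ and $b$ are the least and the greatest of the numbers $q_i$ involved in it. Applying Lemma \ref{count} to each component, we find that any $n$ elements of $I_0$ have at least $n$ partners in total.

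By M.~Hall's marriage theorem for arbitrary families of finite sets \cite{hall}, the indices with finitely many partners can be given distinct partners. For every other $i\in I_0$, its interval contains a value repeated infinitely often in $\mathbf q'$. No index with such a value has been used so far, so these $i$ can be given new partners one at a time. We obtain a matching that covers $I_0$. By symmetry, another matching covers $I'_0=\{j:q'_j\ge8L^2\}$.

The components of the union of the two matchings are paths and even cycles. Each has a perfect matching, except for the finite paths with an odd number of vertices. The two ends of such a path are on the same side and are covered by different matchings. So one end is outside $I_0\sqcup I_0'$, and we discard it. This gives one matching covering both $I_0$ and $I'_0$, and (c) holds with $C=8L^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
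For the first statement, compare $\mathbf q$ with the constant sequence $2$. Next, suppose that $\#\{i:q_i\le R\}=\beta\log R+O(1)$. By (c), different values of $\beta$ give spaces that are not quasi-isometric. Every $\beta>0$ occurs, for $q_i=\lceil2e^{i/\beta}\rceil$. The generators $g^{k^2}$ have $q_i=g^{2i+1}$, and so $\beta=1/(2\log g)$.
\end{proof}

\section{Connections with Pisot Numbers}\label{pisotsec}

For any real $\theta>1$, let $A$ be the additive group $\Z[\theta]\subset\R$ with the generating set
$$S'=\{\theta^j:j\ge1\}\cup\bigl(A\cap(0,1]\bigr).$$
An edge from $x$ to $x+h$ has \emph{order} $j\ge1$ if $h=\pm\theta^j$, and order $0$ if $|h|\le1$. Elements of $A$ of bounded absolute value have bounded length. For an integer polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients.

\begin{lemma}\label{model}
For $S$ as in Theorem \ref{pisot}, the map $x\mapsto\lfloor x/\lambda\rfloor$ is a quasi-isometry $(\Z,d_S)\to A$.
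\end{lemma}

\begin{proof}
Adding $s_k$ to $x$ changes its image by $\theta^k+O(1)$, so the map is Lipschitz. If the images of $x$ and $y$ are at distance $n$, then $x-y$ is a sum of at most $n$ terms $\pm s_k$ and of an integer of size $O(n+1)$. So $d_S(x,y)=O(n+1)$. Finally, every element of $A$ differs from a point of the image by a bounded real number.
\end{proof}

\subsection{Constructing Sets That Few Edges Cross}

Let $\theta$ be a Pisot number. We replace digits by an orbit in a torus, as in the arithmetic codings of toral automorphisms (see \cite{schmidt}). The archimedean embeddings of $\mathbb Q(\theta)$ identify $\Z[\theta]$ with a lattice
$$\Lambda=\{(y,y'):y\in\Z[\theta]\}\subset V=\R\oplus E,$$
where $y'$ lists the other conjugates of $y$, one from each complex pair. We give $V$ the maximum norm and $V/\Lambda$ the quotient metric, and write $\bar v$ for the image of $v\in V$. Multiplication by $\theta$ extends to a linear map $T$ of $V$ and induces a map of $V/\Lambda$. Its norm on $E$ is at most some $\rho\in(0,1)$.

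Define homomorphisms $z_k:A\to V/\Lambda$ by $z_k(x)=(\theta^{-k}x,0)+\Lambda$, so that $Tz_{k+1}=z_k$. If $u=\theta^ky$ with $y\in\Z[\theta]$, then $z_k(u)$ is represented by $(0,-y')$, and we put $\nu_k(u)=|y'|$. For other $u$ we put $\nu_k(u)=\infty$. The functions $\nu_k$ are subadditive, and $\nu_l\le\rho^{k-l}\nu_k$ for $l\le k$.

A set \emph{separates} two points if it contains exactly one of them. In the next proof, a set at one scale is enlarged by the cells of finer scales that it meets. This device is used for coverings of metric spaces, for example in \cite{buyalo}.

\begin{lemma}\label{cut}
Let $v\in V$. There are $\delta>0$, an open neighborhood $N$ of $\bar v$, and $m_0\in\N$ such that the ball of radius $5\delta$ about $v$ injects into $V/\Lambda$, and the following holds for all sufficiently large $m$. For each $k\in\{m,2m,\dots\}$ there are disjoint sets $U_k^0,U_k^1\subset A$ such that:
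\begin{enumerate}
\item If $z_k(x)\in N$, then $x\in U_k^0$. If $x\in U_k^0$, then $\dist(z_k(x),\bar v)\le2\delta$.
\item $U_k^1=U_k^0+\theta^{k-m_0}$. For $x\in U_k^0$, no set $U_l^a$ with $l\ne k$ separates $x$ and $x+\theta^{k-m_0}$.
\item For each edge of $A$, there are at most four $k$ for which $U_k^0$ or $U_k^1$ separates its ends.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The parameters.} Choose a periodic orbit $O$ of $T$ that does not contain $\bar v$. If $\bar v\ne0$, take $O=\{0\}$. Otherwise take the orbit of a nonzero point of $p^{-1}\Lambda/\Lambda$, where the prime $p$ does not divide the norm of $\theta$. Choose $\delta$ so that the ball in the statement injects and $\dist(\bar v,O)\ge5\delta$. Choose $m_0$ so that $\eta=\theta^{-m_0}<\delta$.

Call $r\in\R$ \emph{good} if the distance from $T^n(r,0)+\Lambda$ to $O$ tends to $0$. If $(\alpha,e)$ represents a point of $O$, then $\alpha$ is good, because $T$ contracts $E$. The set of good numbers is preserved by adding integers and by multiplying by $\theta^{\pm1}$. So it is dense, and is preserved by adding $\eta$. Write $v=(r_0,e_0)$. Choose a closed interval $I$ of length less than $\eta$, with good endpoints and with $r_0$ in its interior.

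Put $C=6\delta+\rho^{-m_0}$. We take any $m>m_0$ so large that $C\rho^m/(1-\rho^m)\le\delta/2$ and
\begin{equation}\label{good}
\dist\bigl(T^n(r_*+a\eta,e)+\Lambda,\ O\bigr)\le\delta/2
\end{equation}
whenever $n\ge m$, $r_*$ is an endpoint of $I$, $a\in\{0,1\}$ and $|e-e_0|\le3\delta$. The positive multiples of $m$ will be called \emph{levels}.

\emph{The sets.} For a level $k$, $a\in\{0,1\}$ and $s\le3\delta$, let $B_k^a(s)$ consist of the $x\in A$ for which $z_k(x)$ has a representative
$$(r+a\eta,e),\qquad r\in I,\quad|e-e_0|\le s .$$
Put $B_k(s)=B_k^0(s)\cup B_k^1(s)$. The numbers $a$ and $r=r_k(x)$ are determined by $x$, since $I$ and $I+\eta$ are disjoint. A \emph{$k$-cell} is a fiber of $r_k$ on $B_k(3\delta)$. If $x\in B_k^a(s)$ and $s+\nu_k(u)\le3\delta$, then $x+u$ lies in $B_k^a(s+\nu_k(u))$ and in the $k$-cell of $x$.

Two points of a $k$-cell differ by $\theta^ky+c\,\theta^{k-m_0}$, where $y\in\Z[\theta]$, $|y'|\le6\delta$ and $c\in\{0,\pm1\}$. So for a level $l<k$, the value of $\nu_l$ on their difference is at most $C\rho^{k-l}$.

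A \emph{chain} is a sequence $x_0,\dots,x_p$, $p\ge0$, together with levels $k_1<\dots<k_p$ such that $x_{i-1}$ and $x_i$ lie in a common $k_i$-cell. By the choice of $m$, for any level $l$,
\begin{equation}\label{tail}
\nu_l(x_p-x_i)\le\delta/2\qquad\text{if }k_{i+1},\dots,k_p>l .
\end{equation}
Let $U_k^a$ be the set of endpoints of the chains that start in $B_k^a(\delta)$ and use only levels greater than $k$. Then
$$B_k^a(\delta)\subseteq U_k^a\subseteq B_k^a(3\delta/2).$$
So $U_k^0$ and $U_k^1$ are disjoint, and $z_k$ maps both into the $2\delta$-ball about $\bar v$. Statement (1) holds, with $N$ the image of the interior of $I\times\{e:|e-e_0|\le\delta\}$.

\emph{Claim A. Let $l<k$ be levels. If $x\in B_k(2\delta)\cap U_l^a$, then the whole $k$-cell of $x$ lies in $U_l^a$.}

Take a chain showing that $x\in U_l^a$, and delete its steps of levels greater than $k$. By \eqref{tail}, the new endpoint lies in the $k$-cell of $x$. We can now reach any point of this cell, by adding a step of level $k$, or by changing the last step if it already has level $k$.

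\emph{Claim B. Let $l$ be a level, let $x,h\in A$ satisfy $\dist(z_l(x),\bar v)\le3\delta$ and $|h|\le\eta\theta^l$, and let $k>l$ be a level. If $y\in B_k(3\delta)$ and $\nu_l(x-y)\le\delta/2$, then $r_k(y)+\theta^{-k}h\in I$.}

Otherwise $|r_k(y)-r_*|\le\theta^{-k}|h|$ for an endpoint $r_*$ of $I$. Apply $T^{k-l}$ to $z_k(y)$ and use \eqref{good}. We get $\dist(z_l(y),O)\le\delta/2+\eta$. Hence $\dist(z_l(x),O)<2\delta$, contrary to $\dist(\bar v,O)\ge5\delta$. This proves the claim.

Adding $h$ moves a representative of $z_k$ by $(\theta^{-k}h,0)$. So Claim B and \eqref{tail} have the following consequence, for $l,x,h$ as in the claim. A chain that ends at $x$ and uses only levels greater than $l$ remains a chain when it is translated by $h$. Moreover, if it starts in $B_k^a(\delta)$ with $k>l$, then so does its translate. In particular,
\begin{equation}\label{up}
x\in U_k^a\ \Longrightarrow\ x+h\in U_k^a\qquad(k>l).
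\end{equation}

\emph{Proof of (2).} Let $h=\eta\theta^k=\theta^{k-m_0}$. Then $B_k^1(\delta)=B_k^0(\delta)+h$. Translating chains by $\pm h$, with $l=k$ above, gives $U_k^1=U_k^0+h$. For $x\in U_k^0$, the points $x$ and $x+h$ lie in $B_k(2\delta)$ and in one $k$-cell. By Claim A they are not separated at any smaller level. By \eqref{up}, applied in both directions, they are not separated at any greater level.

\emph{Proof of (3).} Let the edge join $x$ to $x+h$ and have order $j$. Call a level $k$ \emph{critical} if $U_k^0$ or $U_k^1$ separates its ends. Suppose that $k\le j-m$ is critical. Since $\nu_k(h)\le\rho^m\le\delta/2$, both ends lie in $B_k(2\delta)$ and in one $k$-cell. By Claim A, no smaller level is critical. Suppose that $l\ge j+m$ is critical. Then $|h|\le\eta\theta^l$, and $z_l$ maps both ends into the $3\delta$-ball about $\bar v$. By \eqref{up}, no greater level is critical. So each of these two ranges contains at most one critical level. At most two levels satisfy $|k-j|<m$.
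\end{proof}

\begin{proof}[Proof of Theorem \ref{pisot} Part (1)]
By Lemmas \ref{model} and \ref{bij}, it suffices to prove that $A\cong\cQ$.

First apply Lemma \ref{cut} with $v=0$. For each level $k$, let $h_k=\theta^{k-m_0}$, and let $b_k$ equal $a$ on $U_k^a$ and $*$ elsewhere. Since $z_k(x)\to0$ for each $x$, statements (1)--(3) of the lemma give (S1)--(S3). Hence
\begin{equation}\label{Aabs}
A\cong A\times\cK\cong A\times\cQ .
\end{equation}

Next we construct a Lipschitz section of the natural map from the free abelian group $\cF$ on $S'$ onto $A$. By compactness, choose $v_1=0,v_2,\dots,v_t$ whose neighborhoods from Lemma \ref{cut} cover $V/\Lambda$. Let $\delta_i$ be the corresponding constants. Use one value of $m$ for all $v_i$, so large that also $\rho^m,\theta^{-m}\le\min_i\delta_i$.

Given $x$ and a level $k$, take the least $i$ such that $x$ lies in the set $U_k^0$ belonging to $v_i$. Let $\zeta_k(x)$ be the representative of $z_k(x)$ within $2\delta_i$ of $v_i$. Define elements of $\Lambda=\Z[\theta]$ by
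$$y_k(x)=(\theta^{-k}x,0)-\zeta_k(x),\qquad c_k(x)=y_k(x)-\theta^my_{k+m}(x).$$
As a vector, $c_k(x)=T^m\zeta_{k+m}(x)-\zeta_k(x)$ is bounded. So the digits $c_k(x)$ belong to a fixed finite subset of $\Z[\theta]$. For large $k$ we have $i=1$ and $y_k(x)=0$. The real number $c_0(x)=x-\theta^my_m(x)\in A$ is bounded independently of $x$. We obtain a finite expansion
$$x=c_0(x)+c_m(x)\theta^m+c_{2m}(x)\theta^{2m}+\cdots$$
whose terms have uniformly bounded length.

Consider an edge of order $j$ from $x$ to $x+h$. Let $k$ be a level with $|k-j|\ge m$ which is not critical for any $v_i$. All but at most $4t+2$ levels are of this kind. The same $i$ is then chosen for both ends. The point $z_k(h)$ has a representative of norm at most $\delta_i$, namely $(\theta^{-k}h,0)$ if $k>j$, and $(0,-(\theta^{-k}h)')$ if $k<j$. The $5\delta_i$-ball about $v_i$ injects into the torus, so this representative equals $\zeta_k(x+h)-\zeta_k(x)$. Therefore
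$$y_k(x+h)-y_k(x)=\begin{cases}0&\text{if }k>j,\\ \theta^{-k}h&\text{if }k<j.\end{cases}$$
If $k$ and $k+m$ are both of this kind, then they lie on the same side of $j$, and so $c_k(x+h)=c_k(x)$. Thus only boundedly many terms of the expansion change along an edge.

Fix a shortest preimage in $\cF$ for every element of $A$, and let $\sigma(x)$ be the sum of the preimages of the terms in the expansion of $x$. Then $\sigma$ is a Lipschitz section and $\sigma(0)=0$. By Lemmas \ref{factor}(2) and \ref{free}, $A$ is a direct factor of $\cQ$. By Lemma \ref{factor}(1), $A\times\cQ\cong\cQ$. Now \eqref{Aabs} completes the proof.
\end{proof}

\subsection{Recovering the Pisot Condition}

From now on $\theta>1$ is any real number for which $(\Z,d_S)$ is quasi-isometric to $\cQ$. By Lemmas \ref{model} and \ref{bij}, there is an $L$-bi-Lipschitz bijection $f:A\to\cQ$.

\begin{lemma}\label{finite}
For every $C$, the set $D_C=\{P(\theta):\|P\|\le C,\ |P(\theta)|\le C\}$ is finite.
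\end{lemma}

\begin{proof}
Suppose not, and represent each value by a polynomial of least norm. These polynomials have unbounded degrees. List their coefficients starting from the leading one, and pass to a sequence along which the degrees tend to infinity and the lists converge termwise. The limit $(a_0,a_1,\dots)$ has finite support, and $a_0\ne0$. Dividing by $\theta^{\deg P}$ and passing to the limit gives $\sum a_i\theta^{-i}=0$. So, far along the sequence, a nonempty block of leading terms of $P$ vanishes at $\theta$. Deleting this block contradicts minimality.
\end{proof}

\begin{lemma}\label{salem}
The number $\theta$ is an algebraic integer, and its other conjugates have modulus at most $1$.
\end{lemma}

\begin{proof}
In $\cQ$, a closed path of length $n$ is, as an integral $1$-cycle, a sum of at most $n^2$ squares. We transport this by $f$ and $f^{-1}$, as in Lemma \ref{count}. For some $C$, every closed path of length $n$ in $A$ is then a sum of at most $Cn^2$ closed paths of length at most $C$.

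Assign to the edge from $x$ to $x+h$ the value $h$ if $|h|\le1$, and $0$ otherwise. The total value of a closed path of length at most $C$ is minus the sum of its steps $\pm\theta^j$ with $j\ge1$, so it lies in $D_C$. Let $\alpha=P(\theta)\in[0,1)$. Following the terms of $P$ from $0$ to $\alpha$ and returning in at most one step gives a closed path of value $P(0)-\alpha$. Hence, for a constant $C'$,
\begin{equation}\label{quad}
\alpha\text{ is a sum of at most }C'(\|P\|+1)^2\text{ elements of }D_C\cup\{\pm1\}.
\end{equation}
By Lemma \ref{finite}, the group $\Z[\theta]$ is finitely generated. So $\theta$ is an algebraic integer.

Suppose that an embedding $y\mapsto y^*$ of $\mathbb Q(\theta)$ in $\mathbb C$ has $\theta^*\ne\theta$ and $|\theta^*|>1$. Put $\alpha_0=M\theta-\lfloor M\theta\rfloor$. Since $\alpha_0^*=\alpha_0+M(\theta^*-\theta)$, we may choose the integer $M$ so that $|\alpha_0^*|>\theta/(|\theta^*|-1)$. Let $\alpha_{n+1}=\theta\alpha_n-\lfloor\theta\alpha_n\rfloor$. Then $|\alpha_{n+1}^*|\ge|\theta^*||\alpha_n^*|-\theta$, so $|\alpha_n^*|$ grows exponentially. On the other hand $\alpha_n=P_n(\theta)\in[0,1)$ with $\|P_n\|=O(n)$, and \eqref{quad} gives $|\alpha_n^*|=O(n^2)$. This is a contradiction.
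\end{proof}

It remains to exclude conjugates on the unit circle. Fix $m$ with $\theta^m\ge3$. Let $t_n=\sum_{k<n}\varepsilon_k\theta^k$, where the signs $\varepsilon_k=\pm1$ are independent and uniformly distributed.

\begin{lemma}\label{long}
There is $c>0$ such that $\mathbb E\,|t_n|_{S'}\ge cn$ for all large $n$.
\end{lemma}

\begin{proof}
Fix the signs with $m\nmid k$. The remaining signs give at least $2^{n/m}$ values of $t_n$, any two of which differ by at least $1$. So $t_n$ lies in a given unit interval with probability at most $2^{1-n/m}$.

Suppose that $|t_n|_{S'}\le r\le n$. Then $|t_n-P(\theta)|\le r$ for some $P$ with $\|P\|\le r$. Split off the terms of degree less than $n$, writing $P(\theta)=P_0(\theta)+\theta^nP_1(\theta)$. There are at most $\binom{2n+r}{r}$ choices for $P_0$. We have $|P_1(\theta)|=O(n)$, and by Lemma \ref{salem} the other conjugates of $P_1(\theta)$ have modulus at most $n$. So there are $O(n^d)$ choices for $P_1(\theta)$, where $d$ is the degree of $\theta$. Thus
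$$\mathbb P\bigl(|t_n|_{S'}\le r\bigr)=O\left(n^{d+1}\binom{2n+r}{r}2^{-n/m}\right).$$
This tends to $0$ if $r=\lfloor\kappa n\rfloor$ and $\kappa>0$ is small enough.
\end{proof}

We use Pisot's theorem \cite{pis}: \emph{if $\theta>1$ and $\sum_{k\ge0}\sin^2(\pi\xi\theta^k)<\infty$ for some real $\xi\ne0$, then $\theta$ is a Pisot number.} The averaging step below goes back to \cite{amm}.

\begin{proof}[Proof of Theorem \ref{pisot} Part (2)]
For $x\in\Z$, let $\psi(x)$ be the average of $d(f(y+x),f(y))$ over $y\in\Z$, with respect to a fixed invariant mean. Then $L^{-1}|x|_{S'}\le\psi(x)\le L|x|_{S'}$. The Hamming distance is the square of a Hilbert space distance, so $\psi$ is a real, conditionally negative definite function on $\Z$ with $\psi(0)=0$. By the L\'evy--Khintchine formula \cite{bf}, every such function has the form
$$\psi(x)=ax^2+\int_{0<|\xi|\le1/2}\sin^2(\pi\xi x)\,d\mu(\xi),$$
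with $a\ge0$ and a positive measure $\mu$. Here $a=0$, because $\psi(x)\le L|x|$.

The integral defines $\psi(x)$ for every real $x$. The function $\sqrt\psi$ is subadditive, and $\psi\le\psi(1)\le L$ on $[-1,1]$. Comparing a real number with its integer part, we get $\psi(\theta^k)\le6L$ and $\psi(t_n)\ge(|t_n|_{S'}-1)/(2L)-L$.

Put $F_n(\xi)=\sum_{k<n}\sin^2(\pi\xi\theta^k)$. Since
$$\mathbb E\sin^2(\pi\xi t_n)=\frac12\Bigl(1-\prod_{k<n}\cos(2\pi\xi\theta^k)\Bigr)\le\min(1,F_n(\xi)),$$
Lemma \ref{long} gives $c'>0$ such that, for large $n$,
\begin{equation}\label{two}
\int\min(1,F_n)\,d\mu\ge c'n,\qquad\int F_n\,d\mu\le6Ln .
\end{equation}

Suppose that $\theta$ is not a Pisot number, and let $M>6L/c'$. By Pisot's theorem and compactness, there is $W$ with $F_W>M$ on $[1,\theta]$. If $\theta^{-n}\le|\xi|\le1/2$, then $|\xi|\theta^k\in[1,\theta]$ for some $0\le k\le n$, and so $F_{n+W}(\xi)>M$. By \eqref{two}, these $\xi$ form a set of measure at most $6L(n+W)/M$.

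If $|\xi|<\theta^{-n}$, then $|\xi|\theta^{n-m}\le1/3$. Hence
$$F_n(\xi)\le\frac{\pi^2\xi^2\theta^{2n}}{\theta^2-1}\le C\sin^2(\pi\xi\theta^{n-m}),$$
where $C$ depends only on $\theta$ and $m$. The integral of $F_n$ over these $\xi$ is at most $6LC$. Altogether,
$$c'n\le\frac{6L(n+W)}{M}+6LC$$
for all large $n$, contrary to the choice of $M$.
\end{proof}

Theorem \ref{pisot} does not compare the remaining metrics with each other.

\begin{question}
Let $\theta_1,\theta_2>1$ be real numbers that are not Pisot numbers. When do $\{\lfloor\theta_1^k\rfloor\}$ and $\{\lfloor\theta_2^k\rfloor\}$ give quasi-isometric word metrics on $\Z$?
\end{question}

\end{document}
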